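# Embedding rigidity of uniform Roe algebras: finitely presented counterexamples and a classification for groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a uniformly locally finite metric space $X$ *embedding rigid* if $X$ coarsely embeds into $Y$ whenever $C_u^*(X)$ is isomorphic to a hereditary subalgebra of $C_u^*(Y)$. Zhang showed that a certain coarse disjoint union of cycles is not embedding rigid. We show that a countable group, or a coarse disjoint union of finite spaces, is embedding rigid if and only if it coarsely embeds into a tree. In particular, a finitely generated group is embedding rigid if and only if it is virtually free. We also give counterexamples in which both spaces are finitely presented groups, and even fundamental groups of closed aspherical manifolds.

## 1. Introduction

A *space* is a nonempty metric space $X$ with $b_X(r):=\sup_x|B(x,r)|<\infty$ for all $r$. Countable groups carry proper left-invariant metrics. The uniform Roe algebra $C_u^*(X)$ is the norm closure of the finite-propagation operators on $\ell^2(X)$. An operator is a *ghost* if its matrix entries tend to zero at infinity. A *ghost corner* of $C_u^*(Y)$ is a subalgebra $qC_u^*(Y)q$ consisting of ghosts, where $q\in C_u^*(Y)$ is a projection. Corners are hereditary.

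A partition of $X$ into finite sets is *sparse* if, for each $r$, only finitely many pairs of points in different parts are at distance at most $r$. A space is *sparse* if it has such a partition. Up to bijective coarse equivalence, these are the spaces that are coarse disjoint unions of finite spaces. A map is *regular* if it is coarse and its fibres have bounded cardinality. Every coarse embedding of a space is regular.

### Previously known results

Isomorphic uniform Roe algebras come from coarsely equivalent spaces [BBFKVW], and even from bijectively coarsely equivalent ones [Vig]. The embedding rigidity problem of Braga, Farah and Vignati [BFV22, Problem 1.2] is the analogous question for hereditary subalgebras. In the metric setting, the best results I know are the following.

* **Positive.** A hereditary embedding $C_u^*(X)\to C_u^*(Y)$ gives a coarse embedding $X\to Y$ if all sparse subspaces of $Y$ yield only compact ghost projections [BFV20, Theorem 1.4]. Zhang obtains an injective coarse embedding if $C_u^*(Y)$ has no block-rank-one ghost projection [Zha, Theorem 1.3]. Both results restrict the target.
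* **Negative.** There are spaces $X,Y$ with $\operatorname{asdim}X=1$, neither coarsely embeddable into the other, such that $C_u^*(X)$ is isomorphic to a ghost corner of $C_u^*(Y)$ [Zha, Theorem 1.2]. Both spaces are sparse, and $X$ is a union of cycles whose lengths are chosen recursively together with $Y$.

These results leave open whether rigidity can fail for groups or connected graphs, and which spaces are rigid against all targets.

### New results

**Theorem A.** *There is a group $\Lambda$ with a finite aspherical presentation such that $C_u^*(X)$ is isomorphic to a ghost corner of $C_u^*(\Lambda)$ for every $X=\mathbb Z^n$ and for every sparse space $X$. Moreover:*

1. *For $n\ge3$, neither of $\mathbb Z^n$ and $\Lambda$ coarsely embeds into the other.*
2. *There is a sparse space $X_0$ with $\operatorname{asdim}X_0=1$ that has no regular map into any countable group. There is also no regular map $\Lambda\to X_0$.*
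3. *There is a closed aspherical $4$-manifold $M$ such that $C_u^*(\mathbb Z^5)$ is isomorphic to a ghost corner of $C_u^*(\pi_1M)$, while neither group coarsely embeds into the other.*

The pair $(X_0,\Lambda)$ has all the properties in Zhang's theorem. In addition, its target is a finitely presented group, and even regular maps are excluded.

**Theorem B.** *For every sequence of spaces $X_n$ there is a finitely generated group $\Gamma$ of cohomological dimension at most $2$ such that:*

1. *each $C_u^*(X_n)$ is isomorphic to a ghost corner of $C_u^*(\Gamma)$;*
2. *every finitely presented group that coarsely embeds into $\Gamma$ is hyperbolic.*

There are countably many finitely presented groups. Hence a single $\Gamma$ witnesses the failure of rigidity for all the non-hyperbolic ones, including $\mathbb Z^2$.

The next theorem has no hypothesis on the target. Trees are simplicial and need not be locally finite.

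**Theorem C.** *Let $X$ be a space that coarsely embeds into a tree, and let $Y$ be any space. If $C_u^*(X)$ is isomorphic to a hereditary subalgebra of $C_u^*(Y)$, then there is an injective coarse embedding $X\to Y$.*

**Theorem D.** *Let $X$ be a countable group or a sparse space. Then $X$ is embedding rigid if and only if it coarsely embeds into a tree. Otherwise, the failure of rigidity is witnessed by a ghost corner, and the target can be taken to be a connected graph if $X$ is a group. In particular, a finitely generated group is embedding rigid if and only if it is virtually free.*

We do not classify the rigid spaces outside these two classes, and we do not treat non-metrizable coarse spaces.

The idea of producing a corner from a bundle of expanders is Zhang's. His fibres have constant size on each component, so they cannot give a ghost corner over an infinite connected base. Section 3 constructs bundles with growing fibres and linearly growing local girth, and Section 4 embeds them in groups. The main ingredient of Theorem C is Proposition 6.3, which recovers approximate fibres from an abstract hereditary embedding.

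## 2. Preliminaries

We write $d(A,A')>r$ if $d(a,a')>r$ for all $a\in A$ and $a'\in A'$, and we put $N_r(A)=\bigcup_{a\in A}B(a,r)$. A *partial translation* is a partial injection $t$ of bounded displacement. Its operator is $(v\xi)(y)=\xi(ty)$, read as $0$ where $t$ is undefined. In any space, the set of pairs at distance at most $r$ is a finite disjoint union of graphs of partial translations.

Call an isometry $U:\ell^2(X)\to\ell^2(Y)$ *admissible* if
$$UC_u^*(X)U^*\subseteq C_u^*(Y)\quad\text{and}\quad U^*C_u^*(Y)U\subseteq C_u^*(X).$$
Then $a\mapsto UaU^*$ is an isomorphism onto $qC_u^*(Y)q$, where $q=UU^*$. Conversely, every embedding $C_u^*(X)\to C_u^*(Y)$ with hereditary range is implemented by an isometry $U$ [BFV20, Lemma 6.1]. Its range is hereditary with unit $q$, so it equals $qC_u^*(Y)q$, and $U$ is admissible.

Call $U$ *diffuse* if $\|U^*\delta_y\|\to0$ as $y\to\infty$. The corner then consists of ghosts, because
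$$|\langle qTq\delta_y,\delta_z\rangle|\le\|T\|\,\|U^*\delta_y\|\,\|U^*\delta_z\|.$$
Write $X\prec Y$ if there is a diffuse admissible isometry. An injective coarse embedding $f$ gives the admissible isometry $\delta_x\mapsto\delta_{f(x)}$. Composing isometries gives:

**(2.1)** If $X\prec Y$ and there are injective coarse embeddings $X'\to X$ and $Y\to Y'$, then $X'\prec Y'$.

Given connected graphs $Z_1,Z_2,\dots$, form $\bigvee Z_n$ by joining the vertex $n^2$ of a ray to one vertex of $Z_n$ by an edge, for each $n$. We will use the following gluing principle.

**(2.2)** Let $X=\bigsqcup X_n$ be a sparse partition, and let $f_n:X_n\to Z_n$ be coarse embeddings with common control functions. Their union is a coarse embedding into $\bigvee Z_n$. If the $Z_n$ are finite, it is also a coarse embedding into their coarse disjoint union.

Indeed, for each $r$, only finitely many pairs of points from different parts are within distance $r$, either in $X$ or after applying the map.

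**Lemma 2.1.** *Every space $X$ injects into a connected graph $Z(X)$ of degree at most $3$ so that*
$$d_X\le d_{Z(X)}\le d_X+1+2b_X(d_X)\quad\text{on }X\times X.$$
*If $X$ is finite, so is $Z(X)$.*

*Proof.* For each $x$, list the other points in order of nondecreasing distance from $x$. Let $i(x,x')\ge1$ be the position of $x'$, so that $i(x,x')\le b_X(d(x,x'))$. For each $x$, take a path with vertices $(x,i)$, $0\le i<|X|$. For each unordered pair $x\ne x'$, join $(x,i(x,x'))$ to $(x',i(x',x))$ by a new path of length $\lceil d(x,x')\rceil$. Send $x$ to $(x,0)$. The upper bound is immediate, and the lower bound follows from the triangle inequality in $X$. ∎

## 3. Expander bundles over graphs of bounded degree

The group $\mathrm{SL}_2(\mathbb Z)$ contains a free group of infinite rank. Fix a basis of it and two basis elements $a_1,a_2$. The group $\langle a_1,a_2\rangle$ is Zariski dense, since proper algebraic subgroups of $\mathrm{SL}_2$ are virtually solvable.

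Bourgain and Varjú [BV, Theorem 1] proved the following. If a finite symmetric subset of $\mathrm{SL}_d(\mathbb Z)$ generates a Zariski dense subgroup, then the Cayley graphs of its reductions modulo $q$ form an expander family. Moreover, these reductions are all of $\mathrm{SL}_d(\mathbb Z/q)$ for $q$ coprime to some fixed integer.

We can therefore fix a prime $p$ and $\lambda<1$ with the following property. For every $k\ge1$, put $\Sigma_k=\mathrm{SL}_2(\mathbb Z/p^k)$. Then the left convolution operator
$$P_k=\tfrac12+\tfrac18(a_1+a_1^{-1}+a_2+a_2^{-1})$$
on $\ell^2(\Sigma_k)$ has norm at most $\lambda$ on the orthogonal complement of the constants. Recall that $|\Sigma_k|\le p^{3k}$ and that $\Sigma_{k+1}\to\Sigma_k$ is onto with kernel of order $p^3$.

Choose further distinct basis elements $t_{c,j}$, for $1\le c\le7$ and $1\le j\le p^3$. Call the $a_i$ and $t_{c,j}$ *letters*. Let $M_0\geq 1$ bound the operator norms of the letters and their inverses, and put
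$$C=1+\lceil\log_2(2M_0)\rceil,\qquad K=6C,\qquad \Delta=4+4p^3.$$

**Construction.** Let $Z$ be a connected graph of degree at most $4$, and let $k:Z\to\{K,K+1,\dots\}$ be $1$-Lipschitz. Properly colour the edges of $Z$ with $7$ colours, greedily. Orient each edge $e=(x,x')$ so that $k(x)\ge k(x')$.

Define a labelled graph $Y=Y(Z,k)$ whose vertex set is the union of the fibres $F_x=\{x\}\times\Sigma_{k(x)}$. It has two kinds of edges.

* For $i=1,2$, there is an edge labelled $a_i$ from $(x,g)$ to $(x,a_ig)$.
* Let $e=(x,x')$ have colour $c$. The reduction $g\mapsto\bar g$ from $\Sigma_{k(x)}$ onto $\Sigma_{k(x')}$ is $d_e$-to-one, with $d_e\in\{1,p^3\}$. Number each fibre of the reduction by $1,\dots,d_e$, and let $j(g)$ be the number of $g$. There is an edge labelled $t_{c,j(g)}$ from $(x,g)$ to
$$\theta_e(x,g):=(x',\,t_{c,j(g)}\,\bar g).$$

Let $\pi:Y\to Z$ be the projection, and call $h=k\circ\pi$ the *height*. Both maps are $1$-Lipschitz. A labelling is *reduced* if, at each vertex, each label occurs on at most one outgoing edge and at most one incoming edge.

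**Lemma 3.1.** *Each $\theta_e:F_x\to F_{x'}$ is exactly $d_e$-to-one. The graph $Y$ is simple and connected, has degree at most $\Delta$, and its labelling is reduced. Every cycle through a vertex $y$ has length at least $h(y)/C$.*

*Proof.* Given $g'\in\Sigma_{k(x')}$ and $j\le d_e$, exactly one $g$ satisfies $j(g)=j$ and $\bar g=t_{c,j}^{-1}g'$. This proves the first claim and the degree bound. Since the edge colouring is proper, it also proves reducedness. Connectedness follows from that of $Z$ and of the fibres.

Consider a cycle of length $\ell\ge1$ through $y$, and let $\kappa\ge h(y)-\ell$ be its least height. Modulo $p^\kappa$, crossing an edge of the cycle multiplies the group coordinate on the left by its label or the inverse of its label. So a nonempty reduced word of length $\ell$ in the letters gives a matrix $w\equiv I\pmod{p^\kappa}$. By freeness, $w\ne I$. As in Margulis's girth argument [Mar],
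$$2^\kappa\le p^\kappa\le\|w-I\|\le(2M_0)^\ell.$$
Thus $h(y)\le C\ell$. In particular $\ell\ge6$, so $Y$ is simple. ∎

**Proposition 3.2.** *If $k$ has finite sublevel sets, then $Z\prec Y(Z,k)$. Likewise, if the $Z_n$ are finite connected graphs of degree at most $4$ and the constants $k_n\geq K$ tend to infinity, then the coarse disjoint unions satisfy $\bigsqcup Z_n\prec\bigsqcup Y(Z_n,k_n)$.*

*Proof.* We adapt [Zha, Section 5], writing $Z$ and $Y$ for the two spaces in either case. Put $U\delta_x=|F_x|^{-1/2}1_{F_x}$ and $q=UU^*$. The isometry $U$ is diffuse, since $\|U^*\delta_y\|=|F_{\pi(y)}|^{-1/2}$. As $\pi$ is coarse, $U^*TU$ has finite propagation whenever $T$ does. Hence $U^*C_u^*(Y)U\subseteq C_u^*(Z)$.

The operator $P=\bigoplus_xP_{k(x)}$ has propagation $1$, and $\|P^m-q\|\le\lambda^m$. So $q\in C_u^*(Y)$.

Let $v_c\delta_x=\delta_{x'}$ if $(x,x')$ is an oriented edge of colour $c$, and let $v_c\delta_x=0$ if there is no such edge. Up to a finite matrix, every finite-propagation operator on $\ell^2(Z)$ is a finite sum of words in the $v_c,v_c^*$ with coefficients in $\ell^\infty(Z)$. Conjugation by $U$ is a $*$-homomorphism that preserves compactness, and $U\varphi U^*=(\varphi\circ\pi)q$ for $\varphi\in\ell^\infty(Z)$. It remains to treat $v_c$.

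For $e=(x,x')$ of colour $c$ and $y\in F_x$, put $T_c\delta_y=d_e^{-1/2}\delta_{\theta_e(y)}$. Let $T_c$ vanish on all other basis vectors. It is bounded and has propagation at most $1$. Since $|F_x|=d_e|F_{x'}|$ and $\theta_e$ is $d_e$-to-one, we have $T_cU=Uv_c$. Hence $Uv_cU^*=T_cq\in C_u^*(Y)$. ∎

## 4. Embedding the bundles in groups

Let $\Theta$ be a connected graph with a reduced labelling by a finite alphabet $S$. Put
$$G(\Theta)=\langle S\mid\text{labels of closed paths in }\Theta\rangle.$$
A *piece* is a path whose label is also read on a different path. The labelling satisfies $C'(1/6)$ if every piece that is a subpath of a simple cycle of length $L$ has length less than $L/6$. Under this condition, the following facts hold.

* **(SC1)** $\Theta$ embeds isometrically in the Cayley graph of $G(\Theta)$ [GS, Lemma 2.15].
* **(SC2)** The cyclically reduced labels of a free basis of $\pi_1\Theta$ give an aspherical presentation of $G(\Theta)$ [Gru, Theorem 2.18].
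* **(SC3)** If $\Theta$ is finite, then $G(\Theta)$ is hyperbolic [Gru, Theorem 2.16].

A graph is *computable* if its vertices form a decidable set of integers and the list of neighbours of each vertex can be computed.

**Proposition 4.1.** *Let $Z$ be a connected graph of degree at most $4$, let $o\in Z$, and let $k(x)=K+d(o,x)$. Then $Y=Y(Z,k)$ has a $C'(1/6)$ labelling by a finite alphabet. If $Z$ is computable, then $Y$ and this labelling can be taken computable.*

Osajda [Osa] constructed such labellings for sequences of finite graphs using the Lovász local lemma; see also [EG]. We apply that method to overlapping annuli and superpose the results.

*Proof.* We use this form of the local lemma. Suppose finitely many events are determined by independent random variables, and the event $E$ depends on $n(E)\geq1$ of them. If for each variable
$$\sum_{E\text{ depending on it}}2^{n(E)}\,\mathbb P(E)\le\tfrac12,\tag{4.1}$$
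then with positive probability no event occurs. This follows from [AS, Lemma 5.1.1] with $x_E=2^{n(E)}\mathbb P(E)$, since the product of the $1-x_{E'}$ over the events sharing a variable with $E$ is at least $2^{-n(E)}$.

Call the labelling of Section 3 the *old* labelling. Two distinct paths with the same old label are *twins*. As the old labelling is reduced, twins have different vertices at every position, and a twin of a non-backtracking path is non-backtracking.

For $j\ge0$, put $\ell_j=2^j$, and let $A_j$ be the subgraph induced on
$$\{y: K2^j\le h(y)<K2^{j+2}\}.$$
Its girth is at least $6\ell_j$, by Lemma 3.1. At most $(5p^3)^n$ vertices have height below $n$. So $|A_j|\le\beta^{\ell_j}$, where $\beta=(5p^3)^{4K}$, and $A_j$ has at most $(\beta\Delta)^{\ell_j}$ paths with $\ell_j$ vertices. Put $Q=9(2\beta\Delta)^4$.

*Step 1: colouring the annuli.* We inductively choose vertex colourings $c_j:A_j\to\{1,\dots,Q\}$ such that:

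* $(a_j)$ Twin simple paths with $\ell_j$ vertices in $A_j$ have different $c_j$-sequences.
* $(b_j)$ For $i<j$, the $c_j$-sequence of a simple path with $\ell_i$ vertices in $A_j$ is not the $c_i$-sequence of a simple path in $A_i$.

Given the earlier colourings, colour $A_j$ uniformly and independently.

A given pair of twins violates $(a_j)$ with probability at most $Q^{-\ell_j/2}$. Indeed, the graph of required equalities has no loops and at least $\ell_j$ non-isolated vertices, so a spanning forest of it has at least $\ell_j/2$ edges. These events contribute at most
$$(\beta\Delta)^{2\ell_j}\,2^{2\ell_j}\,Q^{-\ell_j/2}=3^{-\ell_j}$$
to the sum in (4.1).

For $i<j$, a given simple path with $\ell_i$ vertices violates $(b_j)$ with probability at most $(\beta\Delta/Q)^{\ell_i}$. A vertex lies on at most $\ell_i\Delta^{\ell_i}\le(2\Delta)^{\ell_i}$ such paths. These events contribute at most $(4\beta\Delta^2/Q)^{\ell_i}\le3^{-\ell_i}$.

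Since $\sum_{\ell\ge1}3^{-\ell}=1/2$, the colouring $c_j$ exists.

*Step 2: the new labelling.* Define the *type* of a vertex $y$ to be the set
$$\{(j\bmod3,\ c_j(y)):y\in A_j\}.$$
Label each edge by its old label together with the types of its initial and terminal vertices. This is a reduced labelling by a finite alphabet.

Suppose that a piece $\omega$ is a subpath of a simple cycle of length $L$ and has at least $L/6$ edges. Let $y$ be a lowest vertex of $\omega$, and choose $j$ with $K2^j\le h(y)<K2^{j+1}$. Then $L\ge6\ell_j$. So $\omega$ has a simple subpath $\omega_0$ through $y$ with $\ell_j$ vertices. Since $h$ is $1$-Lipschitz, $\omega_0$ lies in $A_j$.

As $\omega$ is a piece, $\omega_0$ has a twin $\omega_0'$ with the same sequence of types. Each vertex of $\omega_0'$ therefore lies in some $A_i$ with $i\equiv j\pmod3$. Distinct annuli with congruent indices are disjoint and non-adjacent. So $\omega_0'$ lies in a single $A_i$, and its $c_i$-sequence is the $c_j$-sequence of $\omega_0$.

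Truncate both paths to their first $\ell_{\min(i,j)}$ vertices. Both truncations are simple, by the girth bound. This contradicts $(a_j)$ if $i=j$, and $(b_{\max(i,j)})$ otherwise. So the labelling satisfies $C'(1/6)$.

Finally, if $Z$ is computable, the choices in Section 3 can be made computably. Each $A_j$ is then a finite graph computable from $j$, and $c_j$ can be found by exhaustive search. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

Let $Z=\bigvee Z(X_n)$, which has degree at most $4$. Let $Y$ be the labelled graph of Proposition 4.1, and put $\Gamma=G(Y)$. By (SC2), $\operatorname{cd}\Gamma\le2$. Proposition 3.2, (SC1) and (2.1) give $X_n\prec\Gamma$ for all $n$.

Let $Y_m$ be the subgraph induced on the ball of radius $m$ about a fixed vertex of $Y$. Put $\Gamma_m=G(Y_m)$, using the same alphabet. Each $Y_m$ satisfies $C'(1/6)$, so $\Gamma_m$ is hyperbolic of geometric dimension at most $2$. The group $\Gamma$ is the direct limit of the $\Gamma_m$.

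Let $G$ be finitely presented, and let $f:G\to\Gamma$ be a coarse embedding, normalized so that $f(1)=1$. To each oriented edge $(g,g')$ of the Cayley graph of $G$, assign a word of uniformly bounded length representing $f(g)^{-1}f(g')$. Give the reverse edge the inverse word.

The words so obtained along the relator loops of $G$ have bounded length and are trivial in $\Gamma$. There are finitely many of them, so they are all trivial in some $\Gamma_m$. Reading words along paths from $1$ therefore defines a Lipschitz lift $\tilde f:G\to\Gamma_m$ of $f$. Since $\Gamma_m\to\Gamma$ is $1$-Lipschitz, $\tilde f$ is a coarse embedding.

Kropholler and Pengitore [KP, Theorem 4.3] proved that a finitely presented group that coarsely embeds into a hyperbolic group of geometric dimension $2$ is hyperbolic. This also covers smaller dimension, since free groups embed in a hyperbolic surface group. Hence $G$ is hyperbolic. ∎

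### Proof of Theorem A

Take a uniformly computable list $Z_1,Z_2,\dots$ consisting of the graphs $Z(\mathbb Z^n)$, $n\geq1$, and infinitely many copies of every finite connected graph of degree at most $3$. The graph $Z=\bigvee Z_n$ is computable. Every $\mathbb Z^n$ has an injective coarse embedding into $Z$. So does every sparse space $X=\bigsqcup X_n$, by Lemma 2.1, the inequality $b_{X_n}\le b_X$, and (2.2).

Let $Y$ be the computable labelled graph of Proposition 4.1, and put $\Gamma=G(Y)$. Choose a breadth-first spanning tree of $Y$. As relators, take the labels of the simple cycles determined by the edges outside this tree. This presentation is aspherical by (SC2). It is recursive, because all cycles of length at most $L$ lie in the finite computable set $\{h\le CL\}$. No relator is a proper power or a cyclic shift of another relator or its inverse, since otherwise a whole cycle would be a piece.

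Sapir [Sap, Theorem 1.1] proved that a finitely generated group with such a recursive aspherical presentation embeds in a group $\Lambda$ with a finite aspherical presentation. Subgroup inclusions are injective coarse embeddings. So Proposition 3.2, (SC1) and (2.1) give $X\prec\Lambda$ for $X=\mathbb Z^n$ and for all sparse $X$.

**(1)** Sauer [Sau, Theorem 1.2] proved that if a countable group $G$ of finite cohomological dimension coarsely embeds into a countable group $H$, then $\operatorname{cd}G\le\operatorname{cd}H$. As $\operatorname{cd}\Lambda\le2$, the group $\mathbb Z^n$ does not coarsely embed into $\Lambda$ for $n\geq 3$.

The fibres of $Y$ form an expander family that maps injectively into $\Lambda$ with a uniform Lipschitz constant. By the usual Poincaré inequality argument (see [Zha, proof of Proposition 4.3]), $\Lambda$ does not coarsely embed into Hilbert space. In particular, it does not coarsely embed into $\mathbb Z^n$.

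**(2)** We use a version of Tucker-Drob's counting obstruction [TD]. Put $L_n=2+\lfloor\sqrt{\log n}\rfloor$. For $\sigma\in\operatorname{Sym}(n)$, define a graph $\Theta_\sigma$ as follows. Start with a *spine*: a path through marked vertices $u_1,\dots,u_n,u_1',\dots,u_n'$, with consecutive marked vertices at distance $L_n$. For each $i$, add a path of length $L_n$ from $u_i$ to $u'_{\sigma(i)}$. Let $X_0$ be the coarse disjoint union of all the $\Theta_\sigma$, over all $n$ and $\sigma$.

The components are connected and have unbounded diameters, so $\operatorname{asdim}X_0\ge1$. For the upper bound, fix an integer $r$. For large $n$, cut each of the paths of length $L_n$ into an odd number, at least three, of arcs with lengths between $r+1$ and $3(r+1)$. Colour the arcs alternately red and blue, with both end arcs red. The connected unions of arcs of either colour are uniformly bounded and more than $r$ apart. Take the union of the finitely many remaining components as one further red set. This shows $\operatorname{asdim}X_0=1$.

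Suppose that $f:X_0\to G$ is a coarse map into a countable group and is at most $N$-to-one. The increments $f(u)^{-1}f(v)$ along edges lie in a finite set $D\subseteq G$. For each $\sigma\in\operatorname{Sym}(n)$, list the increments along the spine, and then along the added paths in the order of their starting points $u_i$. There are at most $|D|^{3nL_n}$ possible lists.

A list determines, up to a common left translation, the images of all marked vertices and the image of the endpoint of each added path. It therefore leaves at most $N$ possibilities for each $\sigma(i)$. Thus
$$n!\le N^n|D|^{3nL_n},$$
which fails for large $n$ because $L_n=o(\log n)$.

In the other direction, the image of a coarse map $\Lambda\to X_0$ is connected by steps of bounded length. Such a subset of a sparse space is finite. Since $\Lambda$ is infinite, the map is not regular.

**(3)** By Davis's reflection trick, a group with a finite aspherical presentation embeds in $\pi_1M$ for some closed aspherical $4$-manifold $M$; see [Dav, Chapter 11] and [Sap, Section 1]. Apply this to $\Lambda$. Then $\mathbb Z^5\prec\pi_1M$ by (2.1). As $\operatorname{cd}\pi_1M=4$, the arguments in (1) exclude both coarse embeddings. ∎

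## 6. Subspaces of trees are rigid

Throughout this section, $U:\ell^2(X)\to\ell^2(Y)$ is admissible. Put $\xi_x=U\delta_x$, and define probability measures on $Y$ by
$$\mu_x(A)=\|\chi_A\xi_x\|^2.$$
The positive results cited in the introduction send $x$ to a large atom of $\mu_x$. In our setting there may be no such atoms.

### 6.1. Uniform estimates

The first lemma is a variant of the Baire category argument in [BF, Lemma 4.9].

**Lemma 6.1.** *Let $Z$ be a space and $I$ a countable set. Let $V,W:\ell^2(Z)\to\ell^2(I)$ be bounded, with $V^*\varphi W\in C_u^*(Z)$ for all $\varphi\in\ell^\infty(I)$. For every $\varepsilon>0$ there is $s$ such that*
$$\|\chi_AV^*\varphi W\chi_{A'}\|\le\varepsilon\|\varphi\|_\infty\quad\text{for all }\varphi\text{ whenever }d(A,A')>s.$$

*Proof.* Let $p_s(\varphi)$ be the supremum of the left side over $d(A,A')>s$. These seminorms decrease pointwise to $0$. They are lower semicontinuous on the unit ball of $\ell^\infty(I)$, which is compact in the topology of pointwise convergence.

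By Baire's theorem, there are $s$, a finite set $J\subseteq I$, and $\varphi_0$ in the ball such that $p_s\le\varepsilon/2$ on all elements of the ball that agree with $\varphi_0$ on $J$. Applying this to $\varphi_0\chi_J\pm\varphi\chi_{I\setminus J}$ gives $p_s(\varphi\chi_{I\setminus J})\le\varepsilon/2$ for every $\varphi$ in the ball. Now increase $s$ until $\sum_{i\in J}p_s(\chi_{\{i\}})\le\varepsilon/2$. ∎

**Lemma 6.2.** *For all $r\geq0$ and $\varepsilon>0$ there is $R$ such that $\mu_x(A)\mu_{x'}(A')\le\varepsilon$ whenever $d(x,x')\le r$ and $d(A,A')>R$.*

*Proof.* Every matrix unit $e_{xx'}$ with $d(x,x')\le r$ equals $\chi_{\{x\}}v$ for one of finitely many partial translation operators $v$. Apply Lemma 6.1 with $V=U^*$ and $W=vU^*$, and note that $\|\chi_AUe_{xx'}U^*\chi_{A'}\|^2=\mu_x(A)\mu_{x'}(A')$. ∎

### 6.2. Recovering fibres

Call a family $(E_x)_{x\in X}$ of subsets of $Y$ *separated* if for every $r$ there is $S$ such that $d(x,x')>S$ implies $d(E_x,E_{x'})>r$.

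**Proposition 6.3.** *Suppose that $X$ coarsely embeds into Hilbert space. For every $\eta>0$ there is a separated family of finite sets $E_x$ with $\mu_x(E_x)\ge1-\eta$ for all $x$.*

*Proof.* In Steps 1–4, fix $r\ge0$ and $\varepsilon>0$. For a finitely supported probability vector $w$ on $X$ and a point $y\in Y$, define a measure on $X$ by
$$m_y(A)=\sum_{x\in A}w_x\,\mu_x(B(y,r)).$$

*Step 1. There is $s$, independent of $w$, such that*
$$\sum_{y}\sqrt{m_y(A)\,m_y(A')}\le\varepsilon\quad\text{whenever }d(A,A')>s.\tag{6.1}$$

Choose partial translation operators $v_1,\dots,v_n$ on $\ell^2(Y)$ with $\mu_x(B(y,r))=\sum_i|(v_i\xi_x)(y)|^2$ for all $x,y$. Lemma 6.1 gives $s$ such that
$$\|\chi_{A'}U^*v_j^*\varphi v_iU\chi_A\|\le\varepsilon':=\varepsilon/(2n^2)$$
for all $i,j$, all $\|\varphi\|_\infty\le1$, and all $A,A'$ with $d(A,A')>s$. Choosing the phases of $\varphi$ suitably, we obtain
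$$\sum_y|(v_iUa)(y)|\,|(v_jUa')(y)|\le\varepsilon'\|a\|\|a'\|\qquad(a\in\ell^2(A),\ a'\in\ell^2(A')).$$

Take $a=\sum_{x\in A}g_x\sqrt{w_x}\,\delta_x$ and $a'=\sum_{x\in A'}g_x\sqrt{w_x}\,\delta_x$, where the $g_x$ are independent standard complex Gaussians. Then $(v_iUa)(y)$ and $(v_jUa')(y)$ are independent complex Gaussians. Denote their variances by $\alpha_i(y)$ and $\alpha'_j(y)$. Since $\mathbb E\|a\|\|a'\|\le1$, taking expectations gives
$$\frac\pi4\sum_y\sqrt{\alpha_i(y)\alpha'_j(y)}\le\varepsilon'.$$
Now $m_y(A)=\sum_i\alpha_i(y)$ and $m_y(A')=\sum_j\alpha'_j(y)$. Summing over $i,j$ and using subadditivity of the square root proves (6.1).

*Step 2. There are $S$ and a random pair $A,A'\subseteq X$ with $d(A,A')>s$ such that*
$$\mathbb P(x\in A,\ x'\in A')\ge\tfrac1{10}\quad\text{whenever }d(x,x')>S.\tag{6.2}$$

Let $\Psi$ be a coarse embedding of $X$ into Hilbert space. For $t>0$, the kernel $\kappa(x,x')=e^{-t\|\Psi(x)-\Psi(x')\|^2}$ is positive definite. Let $(\gamma_x)$ be a centred real Gaussian process with covariance $\kappa$. Then
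$$\mathbb P(\gamma_x>0>\gamma_{x'})=\frac{\arccos\kappa(x,x')}{2\pi}.$$
Put $A=\{x:\gamma>0\text{ on }B(x,s)\}$ and $A'=\{x:\gamma_x<0\}$. For small $t$, a union bound over $B(x,s)$ gives $\mathbb P(\gamma_x>0,\ x\notin A)\le1/10$ for every $x$. Fix such a $t$. Choose $S$ so that the displayed probability is at least $1/5$ when $d(x,x')>S$. This proves (6.2).

*Step 3: an estimate on average.* For a map $\tau:Y\to X$, put
$$D_x(\tau)=N_r\big(\{y:d(x,\tau(y))>S\}\big).$$
We claim that for every $w$ there is $\tau$ with
$$\sum_xw_x\,\mu_x(D_x(\tau))\le10\varepsilon.\tag{6.3}$$

Let $\tau(y)$ minimize the function $x'\mapsto m_y(X\setminus B(x',S))$, which takes finitely many values. Denote the minimum by $e_y$. For the random pair of Step 2,
$$m_y(X)\,e_y\le\sum_{d(x,x')>S}m_y(\{x\})\,m_y(\{x'\})\le10\,\mathbb E\big[m_y(A)m_y(A')\big]\le10\,m_y(X)\,\mathbb E\sqrt{m_y(A)m_y(A')}.$$
So $\sum_ye_y\le10\varepsilon$, by (6.1). The left side of (6.3) is at most
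$$\sum_xw_x\sum_{y:\,d(x,\tau(y))>S}\mu_x(B(y,r))=\sum_ye_y,$$
which proves the claim.

*Step 4: minimax and majority vote.* Let $F\subseteq X$ be finite. The convex hull of the vectors $(\mu_x(D_x(\tau)))_{x\in F}$ meets the open convex set $(-\infty,11\varepsilon)^F$. Otherwise a separating functional would, after normalization, be a probability vector $w$ contradicting (6.3).

Thus there is a random $\tau$, taking finitely many values, with $\mathbb E\,\mu_x(D_x(\tau))<11\varepsilon$ for every $x\in F$. Put
$$E_x^F=\{z\in Y:\mathbb P(z\in D_x(\tau))<1/2\}.$$
By Markov's inequality, $\mu_x(E_x^F)\ge1-22\varepsilon$.

Suppose that $z\in E_x^F$, $z'\in E_{x'}^F$ and $d(z,z')\le r$. Some value of $\tau$ satisfies both $z\notin D_x(\tau)$ and $z'\notin D_{x'}(\tau)$. Then $\tau(z)$ is within $S$ of both $x$ and $x'$, so $d(x,x')\le2S$.

The constant $S$ does not depend on $F$. Exhaust $X$ by finite sets $F$, and pass to a subsequence along which the indicator of $E_x^F$ converges pointwise for every $x$. By dominated convergence, the limit sets $E_x^{(r)}$ satisfy $\mu_x(E_x^{(r)})\ge1-22\varepsilon$. They also satisfy $d(E_x^{(r)},E_{x'}^{(r)})>r$ whenever $d(x,x')>2S$.

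*Step 5: all scales.* Do this for every integer $r\ge0$, with $22\varepsilon=2^{-r-2}\eta$. The sets $\bigcap_rE_x^{(r)}$ form a separated family and have $\mu_x$-measure at least $1-\eta/2$. Let $E_x$ be a sufficiently large finite subset. ∎

### 6.3. Proof of Theorem C

Let $U$ implement the hereditary embedding, and let $\iota:X\to T$ be a coarse embedding into a tree. Trees coarsely embed into Hilbert space. So Proposition 6.3 gives a separated family of finite sets with $\mu_x(E_x)\ge9/10$.

*Step 1: making the sets connected.* Let $\rho$ be the constant of Lemma 6.2 for $r=0$ and $\varepsilon=1/100$. Split $E_x$ into its $\rho$-components, that is, the classes of points joined by chains in $E_x$ with steps at most $\rho$.

Some component has $\mu_x$-measure at least $3/4$. Otherwise there is a union $A$ of components with $1/10\le\mu_x(A)<3/4$: take one component of measure at least $1/10$ if there is one, and accumulate components if there is not. Then
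$$\mu_x(A)\,\mu_x(E_x\setminus A)\ge\tfrac1{10}\cdot\tfrac3{20}>\tfrac1{100},$$
contrary to the choice of $\rho$. So we may assume that each $E_x$ is $\rho$-connected and $\mu_x(E_x)\ge3/4$.

*Step 2: a coarse map with $f(x)\in E_x$.* By attaching a new leaf for each $x$, we may assume that $\iota$ is injective. Root $T$, and regard each vertex as its own descendant. Delete all vertices with no descendant in $\iota(X)$. The remaining tree is countable.

For $v\in T$, choose $x_v\in X$ such that $\iota(x_v)$ is a nearest descendant of $v$ in $\iota(X)$. Then $x_{\iota(x)}=x$. For a child $u$ of $v$, put $n(u)=\lceil d(x_u,x_v)\rceil$. Distinct children have distinct points $x_u$, so $v$ has at most $b_X(n)$ children with $n(u)=n$.

Lemma 6.2 gives a nondecreasing sequence $(R_n)_{n\ge0}$ such that
$$d(x,x')\le n,\quad\mu_{x'}(A)\ge\tfrac12\quad\Longrightarrow\quad\mu_x\big(Y\setminus N_{R_n}(A)\big)\le\frac{2^{-n-3}}{b_X(n)}.$$
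On a finite subtree containing the root, define sets from the leaves towards the root by
$$A_v=E_{x_v}\cap\bigcap_{u}N_{R_{n(u)}}(A_u),$$
where $u$ runs over the children of $v$ in the subtree. By induction,
$$\mu_{x_v}(A_v)\ge\tfrac34-\sum_{n\ge0}2^{-n-3}=\tfrac12.$$
Starting at the root, we can therefore choose $y_v\in A_v\subseteq E_{x_v}$ so that $d(y_u,y_v)\le R_{n(u)}$ whenever $u$ is a child of $v$. The sets $E_x$ are finite, so a diagonal argument gives such points $y_v\in E_{x_v}$ for all $v\in T$. Put $f(x)=y_{\iota(x)}\in E_x$.

Suppose that $d(x,x')\le r$. Then $d(\iota x,\iota x')\le r'$, where $r'$ depends only on $r$. Every vertex $v$ of the geodesic $[\iota x,\iota x']$ is an ancestor of one of its endpoints, so $d(v,\iota x_v)\le r'$. For an edge of this geodesic from a vertex $v$ to its child $u$, we get $d(\iota x_u,\iota x_v)\le2r'+1$. Hence $n(u)\le r''$, for an integer $r''$ depending only on $r$. It follows that $d(f(x),f(x'))\le r'R_{r''}$.

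So $f$ is coarse. Since $(E_x)$ is separated, $f$ is a coarse embedding.

*Step 3: injectivity.* We first use the sign-averaging argument of [Zha, Proposition 6.7]. By Lemma 6.1, choose $R$ such that
$$\|\chi_AU\varphi U^*\chi_{A'}\|\le\tfrac12\qquad(\|\varphi\|_\infty\le1,\ d(A,A')>R).$$
Put $H_x=N_R(E_x)$. Let $F\subseteq X$ be finite, and put $A=\bigcup_{x\in F}E_x$.

If $|N_R(A)|<|F|$, there is a unit vector $a\in\ell^2(F)$ such that $Ua$ vanishes on $N_R(A)$. Then $\|\chi_AU\varphi a\|\le1/2$ for every sign function $\varphi$. But the average of $\|\chi_AU\varphi a\|^2$ over all signs is $\sum_x|a(x)|^2\mu_x(A)\ge3/4$, a contradiction.

So the finite sets $H_x$ satisfy Hall's condition, and there is an injection $g:X\to Y$ with $g(x)\in H_x$. The family $(H_x)$ is separated, so there is $m$ such that each $H_x$ meets $H_{x'}$ for at most $m$ points $x'$.

If $|E_x|\le m$, put $\hat f(x)=g(x)$. By $\rho$-connectedness, $d(\hat f(x),f(x))\le R+m\rho$.

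Treat the remaining points $x$ one at a time. As $E_x$ is $\rho$-connected and $|E_x|>m$, the set $E_x\cap B(f(x),m\rho)$ has at least $m+1$ points. Every value $\hat f(x')$ chosen so far lies in $H_{x'}$, so at most $m$ of these points are in use. Let $\hat f(x)$ be an unused one.

The map $\hat f$ is injective and at bounded distance from $f$. So it is an injective coarse embedding. ∎

## 7. Proof of Theorem D

Theorem C gives one implication. For the other we may assume that $X$ is infinite. We construct targets $Y$ with $X\prec Y$, and show that if $X$ coarsely embeds into them, then it coarsely embeds into a tree. We use the following observation.

**(7.1)** Let $y$ be a vertex of a graph, and let $\rho$ be an integer. If no cycle of length at most $4\rho+1$ meets $B(y,2\rho)$, then the subgraph induced on $B(y,2\rho)$ is a tree. This tree contains $B(y,\rho)$ isometrically, since it contains all geodesics between points of $B(y,\rho)$.

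**Groups.** Let $X=G$ be a countable group, and let $Y=Y(Z(G),k)$ with $k=K+d(o,\cdot)$. This is a connected graph, and $G\prec Y$. Suppose that $f:G\to Y$ is a coarse embedding.

Let $F\subseteq G$ be finite and contain $1$. There is $\rho$ such that $f(gF)\subseteq B(f(g),\rho)$ for all $g$. The height is unbounded on the infinite set $f(G)$. By Lemma 3.1 and (7.1), for some $g$ the set $f(gF)$ embeds isometrically in the $\Delta$-regular tree $T_\Delta$.

We thus obtain maps $F\to T_\Delta$ with the same control functions as $f$. We may arrange that they all send $1$ to a fixed vertex. Since $T_\Delta$ is locally finite, a subsequence converges pointwise as $F$ exhausts $G$. The limit is a coarse embedding $G\to T_\Delta$.

**Sparse spaces.** Let $X=\bigsqcup X_n$ be a sparse partition. Here we use two targets with interleaved scales. Let $W_{2n-1}$ and $W_{2n}$ be bundles over $Z(X_n)$ of constant height. By Lemma 3.1, we can choose these heights inductively, tending to infinity, so that
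$$\operatorname{girth}(W_i)>i^2m_i,\qquad\text{where }m_i=\sum_{j<i}|W_j|.$$
Let $Y'$ and $Y''$ be the coarse disjoint unions of the $W_i$ with odd and even index, respectively. By Proposition 3.2, (2.1) and (2.2), we have $X\prec Y'$ and $X\prec Y''$.

Suppose that there are coarse embeddings $f':X\to Y'$ and $f'':X\to Y''$. Both are at most $N$-to-one for some $N$. For $x\in X$, let $i(x)$ be the larger of the indices of the components containing $f'(x)$ and $f''(x)$. Let $f(x)\in W_{i(x)}$ be the corresponding image.

Put $P_i=\{x:i(x)=i\}$. On $P_i$, the map $f$ agrees with one of $f',f''$, and the other map sends $P_i$ into $\bigcup_{j<i}W_j$. Hence $|P_i|\le Nm_i$. The partition $(P_i)$ is sparse, because $f'$ and $f''$ are coarse and finite-to-one.

Split $P_i$ into the classes of the equivalence relation generated by $d(f(x),f(x'))\le i$. The resulting partition of $X$ is still sparse. Indeed, for each $r$ and all large $i$, points of $P_i$ at distance at most $r$ lie in the same class.

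The image under $f$ of a class in $P_i$ has diameter at most $iNm_i$. For $i>4N$, it embeds isometrically in a tree, by (7.1). Only finitely many classes remain, and they are finite. So all the classes embed into trees with common control functions. By (2.2), $X$ coarsely embeds into a tree.

Consequently, if $X$ does not coarsely embed into a tree, then one of $Y',Y''$ witnesses the failure of rigidity.

**Finitely generated groups.** Suppose that a finitely generated group coarsely embeds into a tree. The geodesics joining the images of adjacent vertices form a subtree in which the image is coarsely dense. A coarse equivalence between connected graphs is a quasi-isometry, so the group is quasi-isometric to a tree. By the theorems of Stallings and Dunwoody, a finitely generated group is quasi-isometric to a tree if and only if it is virtually free [DK, Chapter 20]. This proves the last assertion. ∎
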